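\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kt}{\widetilde{k}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nonlocal repulsion with long-range attraction]{Stationary states of aggregation equations with nonlocal repulsion and long-range attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibria of the aggregation equation with a repulsive--attractive kernel $W=K-K*k$. Here $K$ is the Green function of a Bernstein function of the Laplacian and $k$ is radially decreasing. The class contains quadratic diffusion, and also nonlocal repulsions for which the energy is neither convex nor decreased by rearrangement. In every dimension, a compactly supported solution of the Euler--Lagrange conditions exists if and only if the mass of $k$ exceeds one. It is unique up to translations, radially symmetric, and strictly decreasing on a ball. In particular the quasi-Morse potentials have exactly one ground state throughout their flocking regime. The proof combines a Kato type inequality, moving planes, and a Krein--Rutman type theorem in dimension $d+2$. We also prove uniqueness and radial symmetry of the ground state of the Morse potential in every dimension when the repulsion range is short, and uniqueness for slightly anisotropic attraction.
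\end{abstract}

\maketitle

\section{Introduction}

The members of a swarm avoid their nearest neighbours and are drawn towards more distant ones. The standard continuum description of this competition is
\begin{equation}\label{eq:evo}
\partial_t\rho=\dive\big(\rho\,\nabla W*\rho\big),\qquad W=K-A,
\end{equation}
on $\R^d$, with a repulsive kernel $K$ and an attractive kernel $A$ of longer range, see \cite{MEK,DCBC,BT}. If the range of $K$ is neglected, $K$ becomes a multiple of the Dirac mass and one obtains the quadratic diffusion model
\begin{equation}\label{eq:local}
\partial_t\rho=\dive\big(\rho\,\nabla(\e\rho-G*\rho)\big).
\end{equation}
Both equations are formally Wasserstein gradient flows of the energy
\[
E[\rho]=\frac12\iint W(x-y)\,d\rho(x)\,d\rho(y),
\]
and the minimizers of $E$ are the profiles that flocks are expected to take.

The stationary states of \eqref{eq:local} are well understood when $G$ is radially decreasing. They exist exactly when $\e<\|G\|_{L^1}$, cf.\ \cite{Bed,BDF}. Burger, Di Francesco and Franek \cite{BDF} proved uniqueness in one dimension by applying the Krein--Rutman theorem to the derivative of the profile. Higher dimensions were treated by Kaib \cite{Kaib}. Radial symmetry for general diffusion exponents is due to \cite{CHVY}, and uniqueness for exponents at least two to \cite{DYY}.

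Much less is known for \eqref{eq:evo}. Minimizers exist under general assumptions \cite{CCP}. However, rearrangement increases the repulsive energy, and there are radial kernels with no radial minimizer \cite{Shu1}. The main tool for uniqueness has been convexity of $E$ along linear interpolation \cite{Lopes,CS}, recently extended to nearby power laws in \cite{Shu2}. Convexity fails whenever $\widehat W$ is negative near the origin, hence for every integrable kernel with $\int W<0$. Outside the convex case, profiles have been studied for special kernels: Newtonian repulsion with power-law attraction \cite{FHK,FH}, the Morse potential on the line \cite{BT}, and the quasi-Morse potentials \cite{CMP,CHM}. In the last case the profile is assumed to be radial and supported on a ball. To our knowledge it was not known whether it minimizes the energy, or whether minimizers are unique or radial.

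In this paper we show that the picture found in \cite{BDF} does not depend on the repulsion being local. We take
\[
W=K-K*k,\qquad K=\psi(-\Delta)^{-1},
\]
where $\psi$ is any Bernstein function and $k$ is radially decreasing. The precise assumptions open Section \ref{sec:prel}. Model \eqref{eq:local} is the case $\psi=1/\e$, $k=G/\e$. By an \emph{equilibrium} we mean a compactly supported solution of the Euler--Lagrange conditions for $E$. The total mass $\|k\|$ of $k$ decides whether there is one:
\begin{itemize}
\item If $\|k\|\le1$, there is no equilibrium.
\item If $\|k\|>1$, there is exactly one, up to translations.
\end{itemize}
This holds in every dimension, with no assumption on the symmetry, the regularity or the shape of the support. The equilibrium is radial and strictly decreasing on a ball. The full statement is Theorem \ref{thm:main}. It applies to every finite sum of Yukawa potentials in which the repulsive terms have shorter range than the attractive ones and dominate at the origin, and so settles the question above for the quasi-Morse potentials (Corollary \ref{cor:yukawa}).

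Our second result, Theorem \ref{thm:short}, shows that uniqueness for \eqref{eq:local} persists when the diffusion is replaced by a short-range repulsion of fairly arbitrary shape, and when the attraction is slightly anisotropic. It covers the Morse potential in every dimension, in the regime where \eqref{eq:local} is used as its approximation. We do not obtain the whole parameter range of the Morse potential for $d\ge2$.

The main tool is a comparison principle for signed measures, Lemma \ref{lem:kato}, which is a form of Kato's inequality (compare \cite{BP}). It needs no information on the free boundary. It replaces the maximum principle in the method of moving planes, which we use in integral form as in \cite{CLO}. It also replaces the strong positivity required by the Krein--Rutman theorem. The idea of viewing the derivative of the profile as a principal eigenfunction comes from \cite{BDF}. Moving planes and the Krein--Rutman theorem were combined for Newtonian repulsion in \cite{FH}. The use of convexity on a ball that contains all minimizers, in Section \ref{sec:short}, is taken from \cite{Shu2}.

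Section \ref{sec:prel} contains the assumptions and a reduction to dimension $d+2$. Section \ref{sec:eig} solves the resulting eigenvalue problem, and Section \ref{sec:multi} proves the main theorem. Short-range repulsion is treated in Section \ref{sec:short}, and Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prel}

We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The heat kernel $p_t$ is defined by $\widehat p_t=e^{-t|\xi|^2}$, so that $p_0=\delta_0$. The open ball of radius $R$ about the origin is $B_R$. Radial functions are identified with their profiles.

\textbf{Assumptions on the kernel $W$.} The Fourier symbol of $W$ is
\[
\omega(\xi)=\frac{1-\widehat k(\xi)}{\psi(|\xi|^2)},\qquad \xi\neq0,
\]
where
\begin{enumerate}
\item $\psi\not\equiv0$ is a Bernstein function, that is, $\psi(s)=\psi_0+\psi_1s+\int_0^\infty(1-e^{-st})\,\Pi(dt)$ with $\psi_0,\psi_1,\Pi\ge0$;
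\item $\widehat k(\xi)=\widehat k_0(\xi)+\int e^{-t|\xi|^2}\kappa(dt)$, where $k_0\in W^{1,1}(\R^d)$ is radial and nonincreasing, and $\kappa\ge0$ is a measure on $(0,\infty)$ for which the integral is finite when $\xi\ne0$;
\item either $\kappa\neq0$, or $k_0'(r)<0$ for a.e.\ $r>0$;
\item $\int_{|\xi|<1}|\xi|^2(1+|\widehat k|)\,\psi^{-1}\,d\xi<\infty$.
\end{enumerate}
Here and below $\psi$ stands for $\psi(|\xi|^2)$ under a Fourier integral. We set
\[
\|k\|=\lim_{\xi\to0}\widehat k(\xi)\in(0,\infty].
\]
The function $\psi$ is nondecreasing and concave, so $\psi(1)\min(1,s)\le\psi(s)\le\psi(1)\max(1,s)$. In particular (4) is automatic when $\|k\|<\infty$. Since $\widehat k\to0$ at infinity, we can fix $\Lambda\ge1$ with
\begin{equation}\label{eq:high}
\omega\ge \frac1{2\psi}\qquad\text{for }|\xi|\ge\Lambda.
\end{equation}

A compactly supported signed measure $\mu$ has \emph{finite energy} if $\int_{|\xi|>1}|\widehat\mu|^2\psi^{-1}d\xi<\infty$. For two such measures on $\R^d$ put
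\[
I(\mu,\nu)=\frac1{(2\pi)^d}\int\omega\,\Big(\mathrm{Re}\,\widehat\mu\,\overline{\widehat\nu}-\widehat\mu(0)\widehat\nu(0)\mathbf 1_{|\xi|<1}\Big)d\xi,\qquad E[\mu]=\tfrac12I(\mu,\mu).
\]
The integral converges by (4). The subtracted term only fixes an additive constant in $W$. The potential $w=W*\mu$ is the function in $L^2_{loc}$ such that $\int w\nu\,dx=I(\mu,\nu)$ for all compactly supported $\nu\in L^2$. Its high frequency part is in $L^2$ and the rest is smooth.

An \emph{equilibrium} is a compactly supported probability measure $\mu$ of finite energy such that
\begin{equation}\label{eq:EL}
I(\mu,\nu-\mu)\ge0
\end{equation}
for all such measures $\nu$. Differentiating $E$ along $(1-t)\mu+t\nu$ shows that every compactly supported minimizer is an equilibrium. So is every compactly supported local minimizer for a Wasserstein distance of finite order.

\begin{lemma}[Regularity of equilibria]\label{lem:reg}
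Every equilibrium has a density $\rho\in L^2$, and
\begin{equation}\label{eq:grad}
\int_{|\xi|>1}|\xi|^2|\widehat\rho|^2\psi^{-1}d\xi<\infty .
\end{equation}
A compactly supported probability density $\rho\in L^2$ is an equilibrium if and only if there is $c\in\R$ with
\begin{equation}\label{eq:frost}
w\ge c\ \text{ a.e.\ in }\R^d,\qquad w=c\ \text{ a.e.\ on }\{\rho>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_h$ be the translate of an equilibrium $\mu$ by $h\in\R^d$. By \eqref{eq:EL},
\[
I(\mu_h-\mu,\mu_h-\mu)=2I(\mu,\mu)-2I(\mu,\mu_h)\le0,
\]
which means that
\begin{equation}\label{eq:transl}
\int\omega\,|\widehat\mu|^2(1-\cos h\cdot\xi)\,d\xi\le0 .
\end{equation}
The part of the integral over $|\xi|<\Lambda$ is $O(|h|^2)$. Dividing by $|h|^2$ and using \eqref{eq:high} and Fatou's lemma, we obtain \eqref{eq:grad}. As $\psi\le\psi(1)|\xi|^2$ for $|\xi|>1$, it follows that $\widehat\mu\in L^2$. Testing \eqref{eq:EL} with densities $\nu\in L^2$ gives \eqref{eq:frost} with $c=I(\rho,\rho)$. Conversely, \eqref{eq:frost} gives \eqref{eq:EL} for such densities, and then for every $\nu$ by mollification.
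\end{proof}

By \eqref{eq:grad} we have $w\in H^1_{loc}$. Hence $\rho\nabla w=0$ a.e., and equilibria are stationary solutions of \eqref{eq:evo}. Stationary solutions that violate \eqref{eq:frost} are not considered in this paper.

\textbf{Kernels in dimension $n=d+2$.} For $\lambda>0$ the functions $1/\psi$ and $\lambda/(\lambda+\psi)$ are completely monotone \cite[Chapter 3]{SSV}. Thus they are the Laplace transforms of nonnegative measures $U$ and $m_\lambda$ on $[0,\infty)$. On $\R^n$ we define
\[
\cK=\int p_t\,U(dt),\qquad r_\lambda=\int p_t\,m_\lambda(dt),\qquad \kt=-\frac{k_0'(r)}{2\pi r}+\int p_t\,\kappa(dt),
\]
and
\[
\cA=\cK*\kt,\qquad \cW=\cK-\cA .
\]
The marginal of $-k_0'(r)/(2\pi r)$ on $\R^d$ is $k_0$, so these two functions have the same radial Fourier transform. Condition (4) says that $(1+|\widehat k|)/\psi$ is locally integrable in $\R^n$. By Tonelli's theorem, $\kt$ is locally integrable, and $\cK*p_t$ and $\cA*p_t$ are bounded, continuous and positive for $t>0$. The kernel $\cW$ has symbol $\omega$, and $\kt>0$ a.e.\ by (3).

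The measures $r_\lambda$ have mass at most one and converge narrowly to $\delta_0$ as $\lambda\to\infty$. Comparing Laplace transforms gives
\begin{equation}\label{eq:res}
\cK=r_\lambda*\cK+\lambda^{-1}r_\lambda=\lambda^{-1}\sum_{i\ge1}r_\lambda^{*i}.
\end{equation}
If $\psi$ is unbounded, $\cK$ and $r_\lambda$ are functions. If $\psi$ is bounded they have an atom at the origin, but then all measures of finite energy belong to $L^2$. In both cases the convolutions below can be integrated against measures of finite energy.

For compactly supported measures of finite energy on $\R^n$ we set
\[
Q(\eta,\eta')=(2\pi)^{-n}\int\omega\,\widehat\eta\,\overline{\widehat{\eta'}}\,d\xi .
\]
Splitting $\omega$ at $|\xi|=1$ shows that $\cW*\eta\in L^2+L^\infty$. The form $Q$ is continuous for the norm $(\int(1+|\widehat k|)\psi^{-1}|\widehat\eta|^2)^{1/2}$. In this norm,
\begin{equation}\label{eq:dense}
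\text{every $\eta$ of finite energy supported in $\overline B_R$ is a limit of functions in $C^\infty_c(B_R)$,}
\end{equation}
and these can be taken nonnegative if $\eta\ge0$. To see this, shrink $\eta$ by a factor close to one and mollify. The Fourier transforms converge locally uniformly, and their tails are uniformly small because $\psi$ is nondecreasing.

\textbf{Lifting of odd functions.} If $u$ is a function on $\R^d$ that is odd in $x_1$, we define
\[
u^\sharp(X,x')=\frac{u(|X|,x')}{|X|},\qquad (X,x')\in\R^3\times\R^{d-1}=\R^n .
\]
Let $u,v\in L^2$ be odd in $x_1$ and compactly supported. Polar coordinates in $\R^3$ give $\int u^\sharp v^\sharp=2\pi\int uv$ and
\[
\widehat{u^\sharp}(\Xi,\xi')=2\pi i\,\widehat u(|\Xi|,\xi')/|\Xi| .
\]
Consequently
\begin{equation}\label{eq:lift}
Q(u^\sharp,v^\sharp)=2\pi I(u,v),\qquad \cW*u^\sharp=(W*u)^\sharp .
\end{equation}

Now let $\eta$ be a compactly supported radial probability measure of finite energy on $\R^n$, and let $\rho$ be its marginal on $\R^d$. They have the same radial Fourier transform, so $\rho$ satisfies \eqref{eq:grad}. The marginal of the uniform measure on a sphere of $\R^{d+2}$ is uniform on a ball of $\R^d$. The computation leading to \eqref{eq:lift} also gives $Q(\eta,v^\sharp)=-\int v\,\partial_1w$ for odd test functions $v$. Therefore
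\begin{equation}\label{eq:radial}
\rho(x)=\int_{|y|>|x|}\frac{d\eta(y)}{|B_{|y|}|},\qquad \cW*\eta=-\frac{w'(r)}{2\pi r},
\end{equation}
where $|B_{|y|}|$ is the $d$-dimensional volume.

\section{The eigenvalue problem in $d+2$ dimensions}\label{sec:eig}

In this section all functions and measures are defined on $\R^n$. We begin with the comparison principle.

\begin{lemma}[Kato type inequality]\label{lem:kato}
Let $\nu=\nu_+-\nu_-$ be a compactly supported signed measure of finite energy, and set $z=\cW*\nu$, $f=\kt*\nu$. Assume that
\begin{equation}\label{eq:hyp}
\int r_\lambda*z_+\,d\nu_++\int r_\lambda*z_-\,d\nu_-\to0\qquad\text{as }\lambda\to\infty .
\end{equation}
Then, for $\varphi=\cK*g$ with any Gaussian $g=p_t(\cdot-x_0)$, $t>0$,
\begin{equation}\label{eq:kato}
\int\varphi\,d\nu_\pm\le\int\varphi f_\pm\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\nu$ by $-\nu$, it suffices to treat the upper sign. Note that $\varphi$ is bounded and $r_\lambda*\varphi\le\varphi$. Also $\int\varphi|f|\le\int\cA*g\,d|\nu|<\infty$. Fix $\chi\in C_c^\infty(\R^n)$ and $\delta>0$, and set
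\[
S=\{z<\delta\chi\},\qquad y=\min(z-\delta\chi,0).
\]
Since $z=\cK*(\nu-f)$, formula \eqref{eq:res} gives $\lambda(z-r_\lambda*z)=r_\lambda*(\nu-f)$. Moreover $r_\lambda*y\le\min(r_\lambda*(z-\delta\chi),0)$. Considering $S$ and its complement separately, we get
\[
y-r_\lambda*y\ge\lambda^{-1}h,\qquad h:=\mathbf 1_S\big(r_\lambda*(\nu-f)-\delta\lambda(\chi-r_\lambda*\chi)\big).
\]
Convolve with $r_\lambda^{*i}$, sum over $1\le i\le N$, and integrate against $g$. As $y\le0$, the left-hand side is at most $\int g\,r_\lambda^{*(N+1)}*|y|$. This tends to zero as $N\to\infty$, because $|y|\le\cK*(|\nu|+|f|)+\delta|\chi|$ and the series in \eqref{eq:res} converges. The right-hand side tends to $\int\varphi h$. Hence $\int\varphi h\le0$.

From $\|\chi-p_t*\chi\|_{L^1}\le C(1-e^{-t})$ we obtain
\[
\lambda\|\chi-r_\lambda*\chi\|_{L^1}\le C\lambda\Big(1-\frac{\lambda}{\lambda+\psi(1)}\Big)\le C\psi(1).
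\]
Therefore, with $C$ independent of $\lambda$ and $\delta$,
\begin{equation}\label{eq:step}
\int r_\lambda*(\varphi\mathbf 1_S)\,d\nu\le\int\varphi f_+\,dx+C\delta .
\end{equation}

By \eqref{eq:hyp} there is a sequence $\lambda\to\infty$ along which $r_\lambda*z_\pm\to0$ $\nu_\pm$-a.e. Near a point $x$ with $\chi(x)>0$ we have $\mathbf 1_{S^c}\le 2z_+/(\delta\chi(x))$. Thus $r_\lambda*(\varphi\mathbf 1_S)\to\varphi$ at $\nu_+$-almost every point of $\{\chi>0\}$. Near a point with $\chi(x)<0$ we have $\mathbf 1_S\le2z_-/(\delta|\chi(x)|)$. Thus $r_\lambda*(\varphi\mathbf 1_S)\to0$ at $\nu_-$-almost every point of $\{\chi<0\}$. Since $0\le r_\lambda*(\varphi\mathbf 1_S)\le\varphi$, letting $\lambda\to\infty$ and then $\delta\to0$ in \eqref{eq:step} yields
\[
\int_{\{\chi>0\}}\varphi\,d\nu_+-\int_{\{\chi\ge0\}}\varphi\,d\nu_-\le\int\varphi f_+\,dx .
\]
There are disjoint compact sets carrying as much of $\nu_+$ and of $\nu_-$ as we wish. Taking $\chi$ positive on the first and negative on the second gives \eqref{eq:kato}.
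\end{proof}

\begin{cor}\label{cor:L2}
Let $\nu\in L^2$ have compact support. Suppose that $\cW*\nu\le0$ a.e.\ on $\{\nu>0\}$ and $\cW*\nu\ge0$ a.e.\ on $\{\nu<0\}$. Then \eqref{eq:kato} holds. If in addition $\nu\ge0$, then $\cW*\nu\le0$ in $\R^n$.
\end{cor}

\begin{proof}
Since $z_\pm\in L^2+L^\infty$, we have $r_\lambda*z_\pm\to z_\pm$ in $L^2_{loc}$, and \eqref{eq:hyp} follows. For $\nu\ge0$, inequality \eqref{eq:kato} reads $p_t*z(x_0)\le0$.
\end{proof}

We call a probability measure $\eta$ of finite energy \emph{principal} if, for some $R>0$,
\begin{equation}\label{eq:principal}
\supp\eta\subset\overline B_R,\qquad \cW*\eta=0\ \text{ in }B_R,\qquad \cW*\eta\le0\ \text{ in }\R^n .
\end{equation}
Thus $\eta$ is a nonnegative solution of $\cK*\eta=\cA*\eta$ in a ball whose radius is not prescribed. The next two propositions play the role that the Krein--Rutman theorem and the monotonicity of the eigenvalue play in \cite{BDF}.

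\begin{prop}[Uniqueness of the principal measure]\label{prop:unique}
There is at most one principal measure $\eta$. It is radial, and $\eta\ge\kt*\eta>0$ in $B_R$.
\end{prop}

\begin{proof}
Let $\eta_1,\eta_2$ be principal, with radii $R_1\le R_2$. By \eqref{eq:dense} and \eqref{eq:principal}, $Q(\eta_i,\eta_j)=0$ for $i\le j$, and by symmetry for all $i,j$. Set
\[
\theta=\eta_1+\eta_2,\qquad F=-\cW*\theta\ge0,\qquad \nu=\eta_1-\eta_2 .
\]
Then $Q(\theta,\theta)=0$, $|\nu|\le\theta$ and $|\cW*\nu|\le F$. The function $r_\lambda*\theta$ lies in $L^1\cap L^2$, because $\widehat r_\lambda^{\,2}\le\lambda/\psi$. By Plancherel's formula and dominated convergence,
\[
\int r_\lambda*F\,d\theta=-(2\pi)^{-n}\int\widehat r_\lambda\,\omega\,|\widehat\theta|^2d\xi\ \to\ -Q(\theta,\theta)=0 .
\]
In the same way $\int p_t*F\,d\theta\to0$ as $t\to0$. Hence Lemma \ref{lem:kato} applies to $\nu$.

Let $q=\kt*|\nu|-|\kt*\nu|=2\min(\kt*\nu_+,\kt*\nu_-)$. Add the two inequalities \eqref{eq:kato} and integrate in $x_0$ against $\theta$. This gives
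\[
\int(\cK*p_t*\theta)\,q\,dx\le\int p_t*(\cA-\cK)*\theta\,d|\nu|\le\int p_t*F\,d\theta .
\]
Letting $t\to0$ and using Fatou's lemma, we find $\int(\cK*\theta)\,q\,dx=0$. If $\nu\neq0$, then $\nu_+$ and $\nu_-$ are both nonzero, since they have equal mass. In that case $q>0$ a.e., which is impossible. So $\eta_1=\eta_2$.

The image of a principal measure under an orthogonal map is principal, so $\eta$ is radial. Finally, let $z=\cW*\eta$. In $B_R$ we have
\[
r_\lambda*(\eta-\kt*\eta)=\lambda(z-r_\lambda*z)=-\lambda\,r_\lambda*z\ge0 .
\]
Letting $\lambda\to\infty$ gives the last claim.
\end{proof}

\begin{prop}[Existence of the principal measure]\label{prop:exist}
If $\|k\|>1$, a principal measure exists.
\end{prop}

\begin{proof}
The symbol $\omega$ is less than a negative constant near the origin and is bounded away from the origin. Hence a sufficiently spread out probability density $\chi\in C_c^\infty$ satisfies $Q(\chi,\chi)<0$.

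Suppose first that $\psi$ is bounded. Let $R$ be the infimum of the radii $R'$ for which $\overline B_{R'}$ carries a probability measure $\eta'$ of finite energy with $Q(\eta',\eta')<0$. Take such measures $\eta_j$ with radii tending to $R$. Since $|\widehat\eta_j|\le1$, inequality \eqref{eq:high} bounds $\int_{|\xi|>\Lambda}|\widehat\eta_j|^2\psi^{-1}$ uniformly. By Fatou's lemma a narrow limit $\eta$ has finite energy and satisfies $Q(\eta,\eta)\le0$. In particular $\eta\in L^2$ and $R>0$.

By \eqref{eq:dense} and the choice of $R$, we have $Q(\eta',\eta')\ge0$ for all nonnegative $\eta'\in L^2(B_R)$. So $\eta$ minimizes $Q$ on this cone, with value zero. It follows that $\cW*\eta\ge0$ in $B_R$, with equality a.e.\ on $\{\eta>0\}$. Corollary \ref{cor:L2} gives $\cW*\eta\le0$ everywhere. Thus $\eta$ is principal.

In general, replace $\psi$ by the bounded Bernstein function $\psi/(1+\delta\psi)$. This replaces $\omega$ by $\omega_\delta=\omega+\delta(1-\widehat k)$. For small $\delta$ the function $\chi$ still has negative energy. So the principal measures $\eta_\delta$ just constructed have bounded radii $R_\delta$, and $\int\omega_\delta|\widehat\eta_\delta|^2=0$. Along a sequence $\delta\to0$ we have $R_\delta\to R$ and $\eta_\delta\to\eta$ narrowly. As before, $\eta$ has finite energy. A Dirac mass does not, so $R>0$. The relations \eqref{eq:principal} pass to the limit in the sense of distributions.
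\end{proof}

\section{Stationary solutions in multiple dimensions}\label{sec:multi}

We return to $\R^d$, with $d\ge1$ arbitrary.

\subsection{Non existence of equilibria for $\|k\|\le1$}

\begin{lemma}\label{lem:none}
If $\|k\|\le1$, there is no equilibrium.
\end{lemma}

\begin{proof}
The function $\kt$ is a positive density of mass $\|k\|\le1$. Hence $\widehat k(\xi)<1$ and $\omega(\xi)>0$ for $\xi\ne0$. This contradicts \eqref{eq:transl}.
\end{proof}

\subsection{Radial symmetry}

For a density $\rho$ and $\tau\in\R$ we set
\[
\nu_\tau(x)=\rho(\tau+x_1,x')-\rho(\tau-x_1,x'),\qquad \eta_\tau=\nu_\tau^\sharp .
\]

\begin{prop}[Moving planes]\label{prop:planes}
Let $\rho$ be an equilibrium with zero center of mass. Then $\rho$ is radial, and for every $\tau>0$ we have $\eta_\tau\le0$ and $\cW*\eta_\tau\ge0$.
\end{prop}

\begin{proof}
By \eqref{eq:frost}, for $x,y$ outside a null set,
\begin{equation}\label{eq:anti}
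\rho(x)>\rho(y)\quad\Longrightarrow\quad w(x)\le w(y).
\end{equation}
By \eqref{eq:lift}, $\cW*\eta_\tau$ is the lift of $w(\tau+x_1,x')-w(\tau-x_1,x')$. So $\eta_\tau$ satisfies the hypotheses of Corollary \ref{cor:L2} for every $\tau$. With $\varphi=\cK*p_1$ and $D_\tau=\{\kt*\eta_\tau>0\}$, we obtain
\begin{equation}\label{eq:planes}
\int\varphi\,(\eta_\tau)_+\le\int_{D_\tau}\varphi\;\kt*(\eta_\tau)_+=\int(\eta_\tau)_+\;\kt*(\varphi\mathbf 1_{D_\tau}).
\end{equation}

The support of $\rho$ is compact. Hence $\eta_\tau\le0$ for large $\tau$, while $\eta_\tau$ is nonnegative and nonzero for very negative $\tau$. Let $\tau_0$ be the infimum of those $\tau$ such that $\eta_{\tau'}\le0$ for all $\tau'\ge\tau$. The map $\tau\mapsto\eta_\tau$ is continuous into $L^2$, so $\eta_{\tau_0}\le0$. We claim that $\eta_{\tau_0}=0$.

Suppose not. Then $\kt*\eta_{\tau_0}<0$ a.e. For $\tau$ near $\tau_0$ the functions $\eta_\tau$ are supported in a fixed closed ball $\mathcal B$, and $\kt*\eta_\tau\to\kt*\eta_{\tau_0}$ in $L^1_{loc}$. Therefore $\mathbf 1_{D_\tau}\to0$ locally in measure as $\tau\to\tau_0$.

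The map $y\mapsto\kt(y-\cdot)\varphi$ is continuous into $L^1(\R^n)$. Indeed, it is continuous into $L^1_{loc}$, and its norm $\cA*p_1(y)$ is continuous. The image of $\mathcal B$ is thus compact in $L^1$, which implies
\[
\sup_{\mathcal B}\ \kt*(\varphi\mathbf 1_{D_\tau})\to0\qquad\text{as }\tau\to\tau_0 .
\]
Since $\min_{\mathcal B}\varphi>0$, inequality \eqref{eq:planes} forces $(\eta_\tau)_+=0$ for all $\tau$ near $\tau_0$. This contradicts the definition of $\tau_0$ and proves the claim.

So $\rho$ is symmetric about the plane $x_1=\tau_0$, and $\tau_0=0$ because the center of mass is zero. The direction $x_1$ was arbitrary, hence $\rho$ is radial. For $\tau>0$ we have $\eta_\tau\le0$, and Corollary \ref{cor:L2} applied to $-\eta_\tau$ gives $\cW*\eta_\tau\ge0$.
\end{proof}

\begin{remark}
The proof uses only that $\rho\in L^2$ has compact support and satisfies \eqref{eq:anti}. It therefore also gives radial symmetry for such solutions of $c-w\in\partial\Phi(\rho)$ with $\Phi$ convex. This allows an additional nonlinear diffusion or an upper bound on the density.
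\end{remark}

\subsection{Existence and uniqueness for $\|k\|>1$}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $d\ge1$ and let $W$ satisfy {\rm(1)--(4)}. An equilibrium exists if and only if $\|k\|>1$. In that case there is exactly one equilibrium $\rho$ with zero center of mass. Moreover,
\begin{itemize}
\item $\rho\in L^2(\R^d)$ is radially symmetric,
\item $\supp\rho$ is a ball $\overline B_R$, and $\rho$ is strictly decreasing in $|x|$ on $B_R$,
\item $W*\rho$ is constant on $B_R$ and nondecreasing in $|x|$,
\item every compactly supported minimizer of $E$, global or local for a Wasserstein distance of finite order, is a translate of $\rho$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:none} we may assume $\|k\|>1$. Propositions \ref{prop:unique} and \ref{prop:exist} provide a unique principal measure $\eta$, which is radial. Let $\rho$ be its marginal on $\R^d$. Then $\rho\in L^2$ by \eqref{eq:grad}. By \eqref{eq:radial} and \eqref{eq:principal}, $w$ is constant on $B_R$ and nondecreasing. Hence \eqref{eq:frost} holds and $\rho$ is an equilibrium. Since $\eta$ charges every open subset of $B_R$, formula \eqref{eq:radial} shows that $\rho$ is strictly decreasing there.

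Now let $\rho_1$ be any equilibrium with zero center of mass, and define $\eta_\tau$ from $\rho_1$. By Proposition \ref{prop:planes}, $\rho_1$ is radial. Let $\overline B_{R_1}$ be the smallest ball containing its support. For $\tau>0$ the function $-\eta_\tau/(4\pi\tau)$ is nonnegative and supported in $\overline B_{R_1+\tau}$. Its Fourier transform is
\[
\widehat\rho_1(|\xi|)\,\frac{\sin\tau|\Xi|}{\tau|\Xi|},\qquad \xi=(\Xi,\xi')\in\R^3\times\R^{d-1}.
\]
As $\tau\to0$ it converges narrowly to a radial probability measure $\eta_1$ on $\overline B_{R_1}$ with Fourier transform $\widehat\rho_1(|\xi|)$. This measure has finite energy by \eqref{eq:grad}, and its marginal is $\rho_1$. Passing to the limit in $\cW*\eta_\tau\ge0$ gives $\cW*\eta_1\le0$.

By \eqref{eq:radial}, $\rho_1$ is nonincreasing, hence positive in $B_{R_1}$. So $W*\rho_1$ is constant there, and \eqref{eq:radial} gives $\cW*\eta_1=0$ in $B_{R_1}$. Thus $\eta_1$ is principal. It follows that $\eta_1=\eta$ and $\rho_1=\rho$. The last assertion holds because such minimizers are equilibria.
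\end{proof}

\section{Stationary solutions in the case of short-range repulsion}\label{sec:short}

In this section $G\in W^{1,1}(\R^d)$ is radial and continuous, vanishes at infinity, and satisfies $G'<0$ a.e. We fix $0<\e<\|G\|_{L^1}$. All kernels are integrable, and we use the energy without the subtracted constant.

Theorem \ref{thm:main} applies to $W=\e\delta_0-G$. Let $\rho$, $R$ and $\eta$ be the corresponding equilibrium, radius and principal measure. The kernel $\cA$ is now $\widetilde G=-G'(r)/(2\pi r)>0$. We have $\eta\in L^2$ and $\e\eta=\widetilde G*\eta>0$ in $B_R$.

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
Let $\nu\in L^2(B_R)$ be nonzero, with $\int\nu=0$ and $\int x\,\nu=0$. Then $I(\nu,\nu)=\e\int\nu^2-\int\nu\,G*\nu>0$.
\end{lemma}

\begin{proof}
Let $\zeta\in L^2$ be supported in the ball $\overline B_R$ of $\R^n$. Multiply
\[
2\zeta(x)\zeta(y)\le\zeta(x)^2\frac{\eta(y)}{\eta(x)}+\zeta(y)^2\frac{\eta(x)}{\eta(y)}
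\]
by $\widetilde G(x-y)$ and integrate over $B_R\times B_R$. This gives
\begin{equation}\label{eq:hardy}
Q(\zeta,\zeta)\ge0,\qquad\text{with equality only for multiples of }\eta .
\end{equation}

Let $Y\subset L^2(B_R)$ be the subspace defined by the two constraints in the statement. If the lemma fails, the compression of $\nu\mapsto G*\nu$ to $Y$, which is compact and self-adjoint, has an eigenfunction $\nu$ with eigenvalue at least $\e$.

This operator commutes with reflections. So the part $u$ of $\nu$ that is odd in $x_1$ belongs to $Y$ and satisfies $I(u,u)\le0$. By \eqref{eq:lift} and \eqref{eq:hardy}, $u$ is a multiple of $x_1\eta(|x|)$. As $\int x_1u=0$, we get $u=0$. The same holds in every direction, so $\nu$ is radial.

A radial function of zero mass can be written as $\nu=\Delta v$, with $v\in H^2(\R^d)$ radial and supported in $\overline B_R$. The function $(\partial_1v)^\sharp$ is radial in $\R^n$, with Fourier transform $-2\pi\widehat v(|\xi|)$. Let $\zeta$ be its derivative with respect to the first variable. Then $\zeta\in L^2$ is supported in $\overline B_R$, and in polar coordinates
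\[
Q(\zeta,\zeta)=C_1\int_0^\infty\omega\,|\widehat v|^2\,s^{d+3}\,ds=C_2\,I(\nu,\nu),\qquad C_1,C_2>0 .
\]
Since $\zeta$ is odd and nonzero, \eqref{eq:hardy} gives $I(\nu,\nu)>0$. This is a contradiction.
\end{proof}

We consider kernels $W_j=K_j-G_j$, not necessarily radial, with the following properties.
\begin{enumerate}
\item[(a)] $G_j$ is even and continuous, and $G_j\to G$ uniformly and in $L^1$.
\item[(b)] $K_j$ is either $\e\delta_0$ or an even, nonnegative, continuous and integrable function. Moreover $\widehat K_j\to\e$ pointwise, and $\widehat K_j\ge c_0(1+|\xi|)^{-N}$ for some fixed $c_0,N>0$.
\item[(c)] $\lim_{L\to\infty}\limsup_{j\to\infty}\sup_{|\xi|>L}|\widehat G_j|/\widehat K_j=0$.
\end{enumerate}
If $K_j$ is continuous, then $\widehat K_j$ is integrable because it is positive, and $\widehat G_j$ is integrable for large $j$ by (c). If $K_j=\e\delta_0$, the energy is finite only on $L^2$. In both cases the energy $E_j$ of $W_j$ can be computed in Fourier variables.

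\begin{thm}\label{thm:short}
Under {\rm(a)--(c)}, for all large $j$ the energy $E_j$ has at most one minimizer among probability measures, up to translations. The minimizers with zero center of mass converge narrowly to $\rho$.
\end{thm}

\begin{proof}
\emph{Step 1: the supports.} Let $c$ be the infimum of $I(\mu,\mu)$ over probability densities in $L^2$. Spreading out a fixed density shows that $c<0$. Let $\mu_j$ be minimizers of $E_j$ along a subsequence, and put $c_j=2E_j[\mu_j]$. These numbers are bounded below, and testing with fixed densities gives $\limsup c_j\le c$. We may assume $c_j\to c'\le c$.

Multiplying $\mu_j$ by $1+t\phi$, with $\phi$ bounded and of zero mean, shows that $W_j*\mu_j=c_j$ $\mu_j$-a.e. Since $K_j\ge0$,
\begin{equation}\label{eq:supp}
G_j*\mu_j\ge-c_j\qquad\text{on }\supp\mu_j .
\end{equation}
Translate so that $0\in\supp\mu_j$, and pass to a vague limit $\mu$ of mass $M\le1$. Then $G_j*\mu_j\to G*\mu$ locally uniformly, and \eqref{eq:supp} gives $M>0$.

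For $\chi\in C_c(\R^d)$ with $0\le\chi\le1$ we have
\[
\int\chi\,K_j*(\chi\mu_j)\,d\mu_j\le\int\chi\,K_j*\mu_j\,d\mu_j=\int\chi\,(G_j*\mu_j+c_j)\,d\mu_j .
\]
By Fatou's lemma in Fourier variables, the lower limit of the left-hand side is at least $\e\|\chi\mu\|_{L^2}^2$. Letting $\chi\uparrow1$, we find $\mu\in L^2$ and
\[
cM^2\le I(\mu,\mu)\le c'M\le cM .
\]
As $c<0$, this forces $M=1$ and $c'=c$. So $\mu$ minimizes $E$. The inequality $G*\mu\ge-c$ holds on its support, as in \eqref{eq:supp}, and therefore the support is compact. By Theorem \ref{thm:main}, $\mu=\rho$ after a translation.

No mass is lost, so $\mu_j\to\rho$ narrowly and $G_j*\mu_j\to G*\rho$ uniformly on $\R^d$. The function $G*\rho$ is strictly decreasing in $|x|$, and $\e\rho=(G*\rho+c)_+$. Hence $\{G*\rho\ge-c\}=\overline B_R$. By \eqref{eq:supp}, $\supp\mu_j\subset B_{R+o(1)}$. This remains true after moving the center of mass to the origin. Since the subsequence was arbitrary, it holds for all centered minimizers.

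\emph{Step 2: uniqueness.} Suppose that $\mu_j\ne\mu_j'$ are centered minimizers for infinitely many $j$. Their average cannot have smaller energy, so $E_j[\mu_j-\mu_j']\le0$. A suitable multiple $\nu_j$ of $\mu_j-\mu_j'$ therefore satisfies
\[
\int\widehat K_j|\widehat\nu_j|^2=1\le\int\widehat G_j|\widehat\nu_j|^2 .
\]
By (b) the $\nu_j$ are bounded in $H^{-N/2}$, and they are supported in $B_{R+o(1)}$. Along a subsequence they converge to a distribution $\nu$ supported in $\overline B_R$, and $\widehat\nu_j\to\widehat\nu$ locally uniformly. The limit has zero mass and zero first moments.

Fatou's lemma gives $\e\int|\widehat\nu|^2\le1$. By (c), the contribution of $|\xi|>L$ to $\int\widehat G_j|\widehat\nu_j|^2$ is small for large $L$ and $j$. Hence $\int\widehat G|\widehat\nu|^2\ge1$. Thus $\nu\neq0$ and $I(\nu,\nu)\le0$, contrary to Lemma \ref{lem:nondeg}.
\end{proof}

For $K_j=\e\delta_0$, condition (c) follows from (a). So uniqueness of the minimizer for \eqref{eq:local} survives small anisotropic perturbations of $G$.

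\section{Examples}\label{sec:ex}

We use the following existence theorem \cite[Theorem 1.4]{CCP}. Let $W$ be radial, lower semicontinuous, locally integrable, bounded below, and strictly increasing outside a ball. Suppose that some probability measure $\mu$ satisfies $2E[\mu]<\lim_{|x|\to\infty}W(x)$. Then minimizers exist, and all of them have compact support. For integrable $W$ the hypothesis on $\mu$ holds as soon as $\int W<0$, by spreading out a fixed density.

Let $Y_\alpha=\int_0^\infty e^{-\alpha^2t}p_t\,dt$ be the Yukawa kernel, whose symbol is $(|\xi|^2+\alpha^2)^{-1}$. The quasi-Morse potentials of \cite{CMP,CHM} are the kernels $aY_\alpha-bY_\beta$. For $d=1$ they are the Morse potentials.

\begin{cor}[Sums of Yukawa potentials]\label{cor:yukawa}
Let $d\ge1$ and let $W=\sum_ia_iY_{\alpha_i}-\sum_jb_jY_{\beta_j}$ be a finite sum with $a_i,b_j>0$. Assume that $\alpha_i>\beta_j>0$ for all $i,j$, and that $\sum a_i>\sum b_j$. If $\int W\ge0$, there is no equilibrium. If $\int W<0$, there is exactly one up to translations. It is radial, strictly decreasing on a ball, and it is the only global minimizer of $E$.
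\end{cor}

\begin{proof}
We may assume that the $\alpha_i$ are distinct, and likewise the $\beta_j$. Consider $\widehat W$ as a rational function of $s=|\xi|^2$. It has a zero between any two consecutive poles $-\alpha_i^2$, and between any two consecutive poles $-\beta_j^2$. It has one more zero to the right of all poles, since it tends to $-\infty$ at the last pole and is positive for large $s$. By counting degrees, there are no other zeros.

Collect the poles $-\alpha_i^2$ and the zeros between them in one factor, and the remaining poles and zeros in another. Then
\[
\widehat W=\Big(\sum_i\frac{a_i'}{s+\alpha_i^2}\Big)\Big(1-\sum_j\frac{b_j'}{s+\beta_j^2}\Big).
\]
Each factor is positive at the poles of the other, so $a_i',b_j'>0$. The first factor is a Stieltjes function, and its reciprocal $\psi$ is therefore a Bernstein function \cite[Theorem 7.3]{SSV}. Thus (1)--(4) hold with $k=\sum b_j'Y_{\beta_j}$, and $\|k\|>1$ exactly when $\int W<0$.

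By Tonelli's theorem, $\iint W\,d\mu\,d\mu$ agrees with $I(\mu,\mu)$ up to a constant, and it is finite exactly when $\mu$ has finite energy. The kernel is bounded below because $\sum a_i>\sum b_j$. It is increasing for large $|x|$ because its most slowly decaying term is attractive. Theorem \ref{thm:main} and the existence theorem above give the result.
\end{proof}

\begin{cor}[Morse potentials]\label{cor:morse}
Let $d\ge1$ and let $J\subset(0,1)$ be compact. There is $\ell_0>0$ such that, for $\ell<\ell_0$ and $C\ell^d\in J$, the energy of
\[
W(x)=Ce^{-|x|/\ell}-e^{-|x|}
\]
has exactly one minimizer up to translations. This minimizer is radially symmetric.
\end{cor}

\begin{proof}
Minimizers exist because $\int W<0$. If uniqueness fails, it fails along sequences $\ell_j\to0$ and $C_j\ell_j^d\to\vartheta\in J$. Take $G_j=G=e^{-|x|}$ and $K_j=C_je^{-|x|/\ell_j}$, and let $\gamma=\|G\|_{L^1}$. Then
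\[
\widehat G=\gamma\,(1+|\xi|^2)^{-\frac{d+1}2},\qquad \widehat K_j=\gamma\,C_j\ell_j^d\,(1+\ell_j^2|\xi|^2)^{-\frac{d+1}2}.
\]
So (a)--(c) hold with $\e=\vartheta\gamma$, and we contradict Theorem \ref{thm:short}. A unique centered minimizer is invariant under orthogonal maps.
\end{proof}

\begin{remark}[Other kernels]
Assumption (1) also holds for $K=\e\delta_0+aY_\alpha$, and for the Bessel kernels $(\alpha^2-\Delta)^{-\sigma}$ with $0<\sigma\le1$. Any of these may be combined with any $k$ satisfying (2)--(4). Integrability of $W$ is not required. For instance, $|x|^a/a-|x|^b/b$ with $-d<b\le2-d$ and $b<a<2$ corresponds to $\psi(s)=c_1s^{(b+d)/2}$ and $\widehat k=c_2|\xi|^{b-a}$, with $c_1,c_2>0$.
\end{remark}

\begin{remark}[The Morse potential for general $\ell$]
For $d\ge2$ and $C/\ell>1$, the symbol of the Morse potential decays like $|\xi|^{-d-1}$. This is faster than the reciprocal of any Bernstein function of $|\xi|^2$, so Theorem \ref{thm:main} does not apply. We have not been able to remove the restriction $\ell<\ell_0$ from Corollary \ref{cor:morse} in these dimensions.
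\end{remark}

\end{document}
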